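\documentclass[11pt,oneside]{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\glp}{\mathsf{GLP}}
\newcommand{\glpz}{\mathsf{GLP}^0_\Lambda}
\newcommand{\Ig}{\mathfrak I^\Theta_\Lambda}
\newcommand{\Ic}{\mathfrak T^\Theta_\Lambda}
\newcommand{\dia}[1]{\langle #1\rangle}
\newcommand{\val}[1]{\llbracket #1\rrbracket}

\begin{document}

\title{A short completeness proof for\\ models of transfinite provability logic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The logic $\glpz$ is the variable-free provability logic with one modality for each ordinal below $\Lambda$. Fern\'andez-Duque and Joosten proved that it is sound for a Kripke model $\Ig$ and a topological model $\Ic$, and that it is complete for either one exactly when $\Theta\geq e^\Lambda 1$.

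We give a short, self-contained proof of this theorem. A minimality argument shows that any satisfiable finite system of bounds on the coordinates of a world has a solution on the main axis. The agreement of the two models and their soundness follow from this, without ordinal norms or bisimulations. Completeness is then obtained by comparing strictly positive formulas, without a theory of worms.
\end{abstract}

\section{Introduction}

Solovay \cite{Solovay} identified the modal logic of provability in Peano Arithmetic as the G\"odel--L\"ob logic $\mathsf{GL}$. Japaridze's logic $\glp_\omega$ \cite{Japaridze} describes a whole sequence of ever stronger provability predicates, and its variable-free, or \emph{closed}, fragment underlies Beklemishev's approach to ordinal analysis \cite{Bek04}. The full logic is Kripke incomplete. The closed fragment, however, is the logic of a single Kripke frame, found by Ignatiev \cite{Ignatiev}, and of a single polytopological space, found by Icard \cite{Icard}.

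Fern\'andez-Duque and Joosten \cite{FJ} extended both structures to modalities indexed by an arbitrary ordinal $\Lambda$. Their models $\Ig$ and $\Ic$ have a second parameter, the depth $\Theta$. They showed that $\glpz$ is sound for both at every depth, and complete if and only if $\Theta\geq e^\Lambda 1$, where $e^\Lambda$ is a transfinite iterate of ordinal exponentiation. Their argument measures ordinals by norms, approximates worlds by worlds of small norm, and proves that the approximations are bisimilar to the originals up to a given depth. It then appeals to a completeness criterion from \cite{BFJ}, which rests on the normal form theory of \emph{worms}, the formulas $\dia{\xi_1}\cdots\dia{\xi_n}\top$.

Our aim is to prove the same theorem, for all $\Theta$ and all $\Lambda>0$, without this apparatus. We take the definitions from \cite{FJ}, but assume none of its lemmas and no result about $\glp$. The prerequisites are basic reasoning in $\mathsf{GL}$ and the elementary theory of Veblen functions.

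Section \ref{logic} fixes the logic, and Section \ref{motivation} explains the method and its relation to earlier work. Section \ref{hyper} collects the ordinal arithmetic. Section \ref{sequences} proves the central lemma, which says that every non-empty \emph{cell} meets the main axis. In Sections \ref{kripke} and \ref{topology} we compute the modal operators on cells and conclude that the two models agree. Soundness and completeness are established in Section \ref{main}.

\section{The logic $\glpz$}\label{logic}

Fix an ordinal $\Lambda>0$. The language has the constant $\bot$, the connectives $\neg,\wedge$ and operators $[\xi]$ for $\xi<\Lambda$, but no variables. We put $\dia\xi=\neg[\xi]\neg$. The rules of $\glpz$ are modus ponens and necessitation, and its axioms are
\begin{enumerate}
\item the propositional tautologies,
\item $[\xi](\phi\to\psi)\to([\xi]\phi\to[\xi]\psi)$,
\item $[\xi]([\xi]\phi\to\phi)\to[\xi]\phi$,
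\item $\dia\zeta\phi\to\dia\xi\phi$ for $\xi<\zeta$,
\item $\dia\xi\phi\to[\zeta]\dia\xi\phi$ for $\xi<\zeta$.
\end{enumerate}
We write $\phi\vdash\psi$ when $\phi\to\psi$ is a theorem, and $\phi\equiv\psi$ when $\phi\leftrightarrow\psi$ is. As in $\mathsf{GL}$ (see \cite{Boolos}), each $\dia\lambda$ is monotone, distributes over finite disjunctions, and satisfies $\dia\lambda\dia\lambda\phi\vdash\dia\lambda\phi$. L\"ob's axiom 3 takes the dual form
\begin{equation}\label{lob}
\dia\lambda\phi\vdash\dia\lambda(\phi\wedge\neg\dia\lambda\phi).
\end{equation}
We need one more standard derivation.

\begin{lemma}\label{pull}
If $\chi$ is a conjunction of formulas of the forms $\dia\xi\psi$ and $\neg\dia\xi\psi$ with $\xi<\lambda$, then $\dia\lambda(\chi\wedge\phi)\equiv\chi\wedge\dia\lambda\phi$.
\end{lemma}

\begin{proof}
It is enough to treat a single conjunct. Let $\theta=\dia\xi\psi$. Axiom 5 gives $\theta\vdash[\lambda]\theta$, and from $\dia\lambda\theta\vdash\dia\xi\theta\vdash\theta$ we get $\neg\theta\vdash[\lambda]\neg\theta$. So if $\chi$ is $\theta$ or $\neg\theta$, then $\chi\vdash[\lambda]\chi$ and $\neg\chi\vdash[\lambda]\neg\chi$. These yield the two directions of the equivalence.
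\end{proof}

A model assigns to each formula $\phi$ a set of points $\val\phi$, treating the connectives classically. The formula is \emph{satisfied} if this set is non-empty and \emph{valid} if it contains all points. The logic is \emph{sound} for the model if all theorems are valid, and \emph{complete} if all valid formulas are theorems.

\section{Motivation for the proof}\label{motivation}

The worlds of $\Ig$ are certain sequences $f$ of ordinals. Each entry is at most a logarithm of the preceding ones, and the sequences for which equality always holds form the \emph{main axis}. The space $\Ic$ lives on this axis. We shall see that a formula can only impose finitely many bounds $f(\xi)>a$ or $f(\xi)\leq a$, so the problem is to move a world onto the axis while respecting such bounds.

Consider the bounds $f(0)>\omega$ and $f(1)>0$. The world $(\omega^\omega,1,0,\dots)$ satisfies them, but is off the axis, since the last exponent of $\omega^\omega$ exceeds $1$. This slack lets us lower the first entry, obtaining $(\omega\cdot2,1,0,\dots)$. The same happens in general: slack always allows a descent. A \emph{minimal} solution therefore lies on the axis, and there is no need to construct it or to estimate its complexity. This argument (Lemma \ref{dense}) is our main simplification. It replaces the global characterizations of worlds in \cite[\S5]{FJ}, and the norms, approximations and bisimulations of \cite[\S6]{FJ}.

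Several ingredients are borrowed. Sets defined by bounds on coordinates go back to Icard \cite{Icard}, and appear in the transfinite setting in the simple ambiances of Fern\'andez-Duque \cite{poly}. That paper is topological, and solves systems of bounds by an explicit recursion. Beklemishev and Gabelaia \cite[\S13]{BG} give a simplified treatment of Icard's space for $\Lambda=\omega$, and the bisimulation approach to Ignatiev's frame is developed in \cite{BJV}. Concatenation of worlds, the ordinal $a+1+e^\delta b$ in Lemma \ref{between}, and the statement of Lemma \ref{isolate} come from \cite{FJ}. The limit step in our proof of that lemma is an argument found in \cite{FJ,poly}.

For completeness we follow the elimination of negations by L\"ob's axiom used in \cite{Ignatiev,Bek04,BFJ}. Worms are not literally closed under conjunction, so that method first has to show that they are closed up to equivalence. We use instead \emph{ordered} strictly positive formulas (cf.\ \cite{Bek18}), which are closed under conjunction by definition. The comparison of worms by heads and bodies in \cite[\S3]{spiders} adapts directly to these formulas (Lemma \ref{compare}). We then need no normal forms for worms, no conjunction lemma, no irreflexivity or well-foundedness of their ordering, and no reduction to $\glp_\omega$.

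\section{Hyperexponentials and hyperlogarithms}\label{hyper}

We describe the functions used in \cite{FJ} through Veblen progressions; the equivalence with their recursive definition is shown in \cite{hyper}. Let $e_0x=-1+\omega^x$. For $\rho>0$, let $e_\rho$ enumerate the common fixed points of the $e_\sigma$ with $\sigma<\rho$. Each $e_\rho$ is normal, that is, strictly increasing and continuous, and $e_\rho0=0$. By the Veblen normal form theorem, every $x>1$ has one of the forms $u+y$ or $e_\sigma y$ with $0<y<x$. The functions $\ell_\rho$ are determined by
\[
\ell_\rho0=\ell_\rho1=0,\qquad
\ell_\rho(u+y)=\ell_\rho y\ \ (y>0),\qquad
\ell_\rho e_\sigma y=
\begin{cases}
\ell_\rho y&\text{if }\sigma<\rho,\\
y&\text{if }\sigma=\rho,\\
e_\sigma y&\text{if }\sigma>\rho.
\end{cases}
\]
For $\xi=\omega^{\rho_1}+\dots+\omega^{\rho_k}$ in Cantor normal form, the \emph{hyperexponential} and the \emph{hyperlogarithm} are
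\[
e^\xi=e_{\rho_1}\cdots e_{\rho_k},\qquad \ell^\xi=\ell_{\rho_k}\cdots\ell_{\rho_1}.
\]
Thus $e^0$ and $\ell^0$ are the identity, and $\ell^1(a+\omega^b)=b$. The following facts are known \cite{hyper}, and we include their verification.

\begin{prop}\label{facts}
\begin{enumerate}
\item[(a)] $e^\xi$ is normal, and $e^{\xi+\zeta}=e^\xi e^\zeta$.
\item[(b)] $\ell^\xi x\leq x$, and $\ell^{\xi+\zeta}=\ell^\zeta\ell^\xi$.
\item[(c)] If $\xi>0$, then $\ell^\xi1=0$ and $\ell^\xi(u+y)=\ell^\xi y$ for $y>0$.
\item[(d)] $\ell^\xi e^\xi b=b$, and $x<e^\xi b$ implies $\ell^\xi x<b$.
\item[(e)] $e^\lambda1=\sup_{\xi<\lambda}e^\xi1$ for limit $\lambda$.
\end{enumerate}
\end{prop}

\begin{proof}
Item (a) holds because $e_\sigma e_\rho=e_\rho$ for $\sigma<\rho$, and (c) is immediate. Induction on $x$, along the defining equations, gives
\[
\ell_\rho x\leq x,\qquad \ell_\rho\ell_\sigma x=\ell_\rho x\ \ (\sigma<\rho),\qquad x<e_\rho b\Rightarrow\ell_\rho x<b.
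\]
(For the last claim, if $x=e_\sigma y$ with $\sigma>\rho$, then $x$ is fixed by both $e_\rho$ and $\ell_\rho$.) Composing, we obtain (b) and (d). For (e), write $\lambda=\gamma+\omega^\rho$. By (a), $\sup_{\eta<\omega^\rho}e^\eta1$ is a non-zero common fixed point of the $e_\sigma$ with $\sigma<\rho$, and is at most $e_\rho1$. So it equals $e_\rho1$, and we apply the normal function $e^\gamma$.
\end{proof}

In particular, as $\xi$ grows, $e^\xi x$ is non-decreasing and $\ell^\xi x$ is non-increasing.

\begin{lemma}\label{between}
If $\delta>0$, $a<x$ and $b<\ell^\delta x$, then $\ell^\delta y=b$ for some $y$ with $a<y<x$.
\end{lemma}

\begin{proof}
Let $y=a+1+e^\delta b$. Then $\ell^\delta y=b$ by (c) and (d). Since $\ell^\delta x>0$, the ordinal $x$ is not a successor. Hence $x=a+1+v$ with $v>0$, and $\ell^\delta v=\ell^\delta x>b$. By (d) this forces $v>e^\delta b$, so $y<x$.
\end{proof}

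\section{$\ell$-sequences and cells}\label{sequences}

Fix an ordinal $\Theta$. For $\xi\leq\zeta$, let $-\xi+\zeta$ be the ordinal $\delta$ with $\xi+\delta=\zeta$.

\begin{definition}
A function $f\colon\Lambda\to\Theta$ is an \emph{$\ell$-sequence} if, for each $\zeta$ with $0<\zeta<\Lambda$,
\begin{equation}\label{seq}
f(\zeta)\leq\ell^{-\xi+\zeta}f(\xi)\quad\text{for all sufficiently large }\xi<\zeta.
\end{equation}
The set of $\ell$-sequences is denoted $D$. The \emph{main axis} consists of the sequences $\vec\ell x=(\ell^\xi x)_{\xi<\Lambda}$ with $x<\Theta$; these belong to $D$ by Proposition \ref{facts}(b).
\end{definition}

There are two ways to replace the tail of $f\in D$ from a coordinate $\lambda$ onwards.
\begin{itemize}
\item If $g\in D$ and $g(\lambda)\leq f(\lambda)$, let $f*_\lambda g$ agree with $f$ below $\lambda$ and with $g$ elsewhere.
\item If $y\leq f(\lambda)$, let $f[\lambda\mapsto y]$ agree with $f$ below $\lambda$ and take the value $\ell^\eta y$ at $\lambda+\eta$.
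\end{itemize}
Both results lie in $D$. Indeed, condition (\ref{seq}) is unchanged for $\zeta<\lambda$, its left side has not increased for $\zeta=\lambda$, and for $\zeta>\lambda$ it concerns only the new tail.

\begin{definition}
A \emph{lower bound} at $\xi$ is a condition $f(\xi)>a$, and an \emph{upper bound} at $\xi$ is a condition $f(\xi)\leq a$, where $a$ is an ordinal. A \emph{cell} is the set of all $f\in D$ that satisfy a given finite list of bounds.
\end{definition}

The negation of a bound is a bound, so the finite unions of cells form a Boolean algebra.

\begin{lemma}\label{dense}
Every non-empty cell meets the main axis.
\end{lemma}

\begin{proof}
Let $C$ be a non-empty cell, and let $S$ consist of $0$ and the finitely many coordinates at which $C$ has bounds. Choose $g\in C$ whose restriction to $S$ is lexicographically least, and put $x=g(0)$. We claim that $g=\vec\ell x$.

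If not, let $\zeta>0$ be least with $g(\zeta)\neq\ell^\zeta x$. For every $\xi<\zeta$ we have $\ell^{-\xi+\zeta}g(\xi)=\ell^\zeta x$, so (\ref{seq}) gives $g(\zeta)<\ell^\zeta x$. Now let $\xi$ be the greatest element of $S$ below $\zeta$, and let $\delta=-\xi+\zeta$. Then $g(\zeta)<\ell^\delta g(\xi)$, and in particular $g(\xi)>0$.

Let $a<g(\xi)$ be the largest ordinal occurring in a lower bound of $C$ at $\xi$, or $0$ if there is none. Lemma \ref{between} provides $y$ with $a<y<g(\xi)$ and $\ell^\delta y=g(\zeta)$. Thus $g[\xi\mapsto y]$ has the same value as $g$ at $\zeta$, and we may form
\[
h=g[\xi\mapsto y]*_\zeta g\in D.
\]
This sequence differs from $g$ only on $[\xi,\zeta)$, which meets $S$ only in $\xi$. As $a<h(\xi)<g(\xi)$, we have $h\in C$, against the choice of $g$.
\end{proof}

\section{Cells in generalized Ignatiev models}\label{kripke}

\begin{definition}
The Kripke model $\Ig$ has domain $D$. For $\lambda<\Lambda$, the relation $g<_\lambda f$ holds when $g$ and $f$ agree below $\lambda$ and $g(\lambda)<f(\lambda)$. The modality $\dia\lambda$ is interpreted by
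\[
\Diamond_\lambda X=\{f\in D: g<_\lambda f\text{ for some }g\in X\}.
\]
Truth sets in this model are written $\val\phi_{\mathfrak I}$.
\end{definition}

\begin{lemma}\label{diamond}
Let $C$ be a non-empty cell and $\lambda<\Lambda$. Write $C=C^-\cap C^+$, where $C^-$ is given by the bounds of $C$ at coordinates below $\lambda$ and $C^+$ by the remaining ones. Let $b=\min\{g(\lambda):g\in C^+\}$. Then
\[
\Diamond_\lambda C=\{f\in C^-:f(\lambda)>b\}.
\]
\end{lemma}

\begin{proof}
If $g\in C$ and $g<_\lambda f$, then $f\in C^-$ and $f(\lambda)>g(\lambda)\geq b$. Conversely, let $f\in C^-$ with $f(\lambda)>b$, and take $g\in C^+$ with $g(\lambda)=b$. Then $f*_\lambda g\in C$ and $f*_\lambda g<_\lambda f$.
\end{proof}

Since $\Diamond_\lambda$ commutes with unions, induction on formulas gives the following.

\begin{cor}\label{cells}
Every $\val\phi_{\mathfrak I}$ is a finite union of cells.
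\end{cor}

One family of truth sets will be needed explicitly.

\begin{lemma}\label{tower}
The formula $\dia\lambda^n\top$ is satisfied in $\Ig$ if and only if $\Theta>e^\lambda n$.
\end{lemma}

\begin{proof}
There is $g<_\lambda f$ with $g(\lambda)\geq n$ exactly when $f(\lambda)>n$, a witness being $f[\lambda\mapsto n]$. So, by induction on $n$, the formula defines the cell $\{f:f(\lambda)\geq n\}$. By Lemma \ref{dense}, this cell is non-empty if and only if $\ell^\lambda x\geq n$ for some $x<\Theta$. By Proposition \ref{facts}(d), the least ordinal $x$ with $\ell^\lambda x\geq n$ is $e^\lambda n$.
\end{proof}

\section{Cells in generalized Icard topologies}\label{topology}

For $X\subseteq D$, let $\widehat X=\{x<\Theta:\vec\ell x\in X\}$.

\begin{definition}
The space $\Ic$ has domain $\Theta$. For $\lambda<\Lambda$, its topology $\mathcal T_\lambda$ is generated by the sets
\[
\{x:\ell^\xi x>a\}\ \ (\xi<\lambda)\qquad\text{and}\qquad\{x:\ell^\xi x\leq a\}\ \ (\xi\leq\lambda).
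\]
The modality $\dia\lambda$ is interpreted by the derived set operator $d_\lambda$: we have $x\in d_\lambda Y$ when every $\mathcal T_\lambda$-neighborhood of $x$ meets $Y\setminus\{x\}$. Truth sets in this model are written $\val\phi_{\mathfrak T}$.
\end{definition}

Note that $\mathcal T_\xi\subseteq\mathcal T_\lambda$ for $\xi<\lambda$. A basis of $\mathcal T_\lambda$ is formed by the sets $\widehat U$, where $U$ is a cell given by bounds below $\lambda$ and upper bounds at $\lambda$.

\begin{lemma}\label{isolate}
Each $x<\Theta$ has a $\mathcal T_\lambda$-neighborhood $V_\lambda$ such that $\ell^\lambda y<\ell^\lambda x$ for all $y\in V_\lambda\setminus\{x\}$.
\end{lemma}

\begin{proof}
We use induction on $\lambda$, starting with $V_0=[0,x]$.

Suppose that $\lambda=\xi+1$. If $\ell^\xi x=0$, then $V_\xi=\{x\}$ will do. Otherwise write $\ell^\xi x=a+\omega^b$ and put $V_\lambda=\{y\in V_\xi:\ell^\xi y>a\}$. For $y\in V_\lambda\setminus\{x\}$ we have $\ell^\xi y=a+u$ with $0<u<\omega^b$. Hence $\ell^\lambda y=\ell^1u<b=\ell^\lambda x$.

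Suppose that $\lambda=\gamma+\omega^\rho$ with $\rho>0$. Being non-increasing in $\eta$, the ordinal $\ell^\eta x$ has a constant value $z$ on some interval $[\xi,\lambda)$ with $\gamma\leq\xi<\lambda$. Note that $\xi+\omega^\rho=\lambda$. For $\sigma<\rho$ we have $\ell_\sigma z=\ell^{\xi+\omega^\sigma}x=z$, so Proposition \ref{facts}(d) excludes $z<e_\sigma z$. Thus $z$ is fixed by all these $e_\sigma$, which means that $z=e_\rho b$ for some $b$, and then $\ell^\lambda x=\ell_\rho z=b$. Take $V_\lambda=V_\xi$. For $y\in V_\lambda\setminus\{x\}$ we have $\ell^\xi y<e_\rho b$, whence $\ell^\lambda y=\ell_\rho\ell^\xi y<b$.
\end{proof}

\begin{theorem}\label{agree}
For every formula $\phi$ and every $x<\Theta$,
\[
x\in\val\phi_{\mathfrak T}\iff\vec\ell x\in\val\phi_{\mathfrak I}.
\]
Moreover, the same formulas are valid in $\Ig$ and in $\Ic$.
\end{theorem}

\begin{proof}
We prove the equivalence by induction on $\phi$. The map $X\mapsto\widehat X$ respects Boolean operations, and $d_\lambda$ and $\Diamond_\lambda$ commute with finite unions. By Corollary \ref{cells} it therefore suffices to show, for a non-empty cell $C$, that
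\[
x\in d_\lambda\widehat C\iff\vec\ell x\in\Diamond_\lambda C.
\]

Let $x\in d_\lambda\widehat C$, and take $C^-$ and $b$ as in Lemma \ref{diamond}. The set $\widehat{C^-}$ is $\mathcal T_\lambda$-closed and includes $\widehat C$, so $\vec\ell x\in C^-$. The neighborhood from Lemma \ref{isolate} contains some $y\in\widehat C\setminus\{x\}$, so $b\leq\ell^\lambda y<\ell^\lambda x$. By Lemma \ref{diamond}, $\vec\ell x\in\Diamond_\lambda C$.

Conversely, let $g\in C$ with $g<_\lambda\vec\ell x$, and let $\widehat U$ be a basic $\mathcal T_\lambda$-neighborhood of $x$. Then $g\in U$, because $U$ has only bounds below $\lambda$ and upper bounds at $\lambda$. The cell $\{h\in C\cap U:h(\lambda)\leq g(\lambda)\}$ contains $g$, so by Lemma \ref{dense} it contains some $\vec\ell y$. Now $y\in\widehat C\cap\widehat U$, and $y\neq x$ since $\ell^\lambda y<\ell^\lambda x$. Hence $x\in d_\lambda\widehat C$.

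Finally, if $\val{\neg\phi}_{\mathfrak I}$ is non-empty, then it meets the main axis by Corollary \ref{cells} and Lemma \ref{dense}. So $\phi$ fails somewhere in $\Ig$ if and only if it fails somewhere in $\Ic$.
\end{proof}

\section{Soundness and completeness}\label{main}

As in \cite{FJ}, the agreement of the models lets us check each axiom wherever it is most convenient.

\begin{theorem}\label{sound}
For every $\Theta$, the logic $\glpz$ is sound for $\Ig$ and for $\Ic$.
\end{theorem}

\begin{proof}
In $\Ig$ the rules preserve validity, and axioms 1--3 hold because each $<_\xi$ is transitive and well-founded. Axiom 5 holds there as well: if $\xi<\zeta$ and $g<_\zeta f$, then $f$ and $g$ agree up to and including $\xi$, so they have the same $<_\xi$-predecessors. Axiom 4 holds in $\Ic$ because $\mathcal T_\xi\subseteq\mathcal T_\zeta$. Now apply Theorem \ref{agree}.
\end{proof}

For completeness we split formulas at a modality $\lambda$, much as we split cells at a coordinate.

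\begin{definition}
By recursion on formulas, a \emph{basic} formula of \emph{index} $\mu$ is a formula $\dia\mu A$ with $A$ $\mu$-ordered, and a \emph{$\lambda$-ordered} formula is a finite conjunction of basic formulas of indices at least $\lambda$. The empty conjunction $\top$ is allowed.
\end{definition}

\begin{lemma}\label{compare}
If $A$ and $B$ are $\lambda$-ordered, then $A\equiv B$, or $A\vdash\dia\lambda B$, or $B\vdash\dia\lambda A$.
\end{lemma}

\begin{proof}
We use induction on the total number of diamonds in $A$ and $B$, for all $\lambda$ at once. If there are none, then $A\equiv B$. Otherwise, by axiom 4, we may assume that $\lambda$ is the least index of a conjunct of $A$ or $B$. Let $A^-$ collect the conjuncts of $A$ of index $\lambda$ and $A^+$ the others, and define $B^-$ and $B^+$ likewise.

Let $\dia\lambda E$ be a conjunct of $B^-$, and apply the induction hypothesis to $A$ and $E$. If $E\equiv A$ or $E\vdash\dia\lambda A$, then $B\vdash\dia\lambda E\vdash\dia\lambda A$ and we are done. The remaining possibility is $A\vdash\dia\lambda E$. Arguing in this way for every conjunct, and symmetrically for $A^-$, we may assume that
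\[
A\vdash B^-\qquad\text{and}\qquad B\vdash A^-.
\]
If $A^+\equiv B^+$, it follows that $A\equiv B$. If not, then $\lambda+1<\Lambda$, and the induction hypothesis applies to the $(\lambda+1)$-ordered formulas $A^+$ and $B^+$. By symmetry, suppose that $A^+\vdash\dia{\lambda+1}B^+$. Lemma \ref{pull} then gives
\[
A\vdash B^-\wedge\dia{\lambda+1}B^+\vdash\dia{\lambda+1}B\vdash\dia\lambda B.\qedhere
\]
\end{proof}

\begin{lemma}\label{least}
Let $A,B_1,\dots,B_k$ be $\lambda$-ordered, and suppose that $\psi=A\wedge\neg B_1\wedge\dots\wedge\neg B_k$ is consistent. Then $A\wedge\neg\dia\lambda A\vdash\psi$ and $\dia\lambda\psi\equiv\dia\lambda A$.
\end{lemma}

\begin{proof}
The $\lambda$-ordered formulas $A$ and $A\wedge B_i$ are not equivalent, since $\psi$ is consistent. By Lemma \ref{compare}, either $A\wedge B_i\vdash\dia\lambda A$ or $A\vdash\dia\lambda(A\wedge B_i)$, and the second alternative implies the first. So $A\wedge\neg\dia\lambda A\vdash\neg B_i$ for each $i$, which proves the first claim. By (\ref{lob}) it follows that $\dia\lambda A\vdash\dia\lambda\psi$, and the converse holds because $\psi\vdash A$.
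\end{proof}

\begin{lemma}\label{normal}
Every formula is equivalent to a Boolean combination of basic formulas, with no new modalities and no greater modal depth.
\end{lemma}

\begin{proof}
In an induction on formulas, only the case $\dia\lambda\phi$ needs attention. Since $\dia\lambda$ distributes over disjunctions, we may assume that $\phi$ is a conjunction of basic formulas and negated basic formulas. Let $\chi$ collect those of index below $\lambda$, and $\psi$ the others. By Lemma \ref{pull}, $\dia\lambda\phi\equiv\chi\wedge\dia\lambda\psi$. If $\psi$ is inconsistent, this is equivalent to $\bot$. Otherwise, by Lemma \ref{least}, it is equivalent to $\chi\wedge\dia\lambda A$, where $A$ is the conjunction of the unnegated members of $\psi$. The formula $\dia\lambda A$ is basic, and no modality or depth has been added.
\end{proof}

\begin{prop}\label{bound}
Let $\phi$ be a consistent formula of modal depth at most $n$, all of whose modalities are at most $\lambda<\Lambda$. If $\Theta>e^\lambda n$, then $\phi$ is satisfied in $\Ig$.
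\end{prop}

\begin{proof}
By Lemma \ref{normal}, $\phi$ is implied by a consistent formula $A\wedge\neg B_1\wedge\dots\wedge\neg B_k$, where $A$ and the $B_i$ are $0$-ordered, and $A$ has depth at most $n$ and modalities at most $\lambda$. Lemma \ref{least} gives $A\wedge\neg\dia0A\vdash\phi$.

Every such $A$ satisfies $\dia\lambda^n\top\vdash A$, by induction on $n$. Indeed, $A$ is $\top$ if $n=0$, and otherwise each conjunct $\dia\mu E$ of $A$ satisfies $\dia\lambda\dia\lambda^{n-1}\top\vdash\dia\lambda E\vdash\dia\mu E$. By Lemma \ref{tower} and soundness, $A$ holds at some $f\in D$. Choose such an $f$ with $f(0)$ least. Then $A\wedge\neg\dia0A$ holds at $f$, and by soundness so does $\phi$.
\end{proof}

We have now reached the theorem of Fern\'andez-Duque and Joosten.

\begin{theorem}\label{complete}
For all ordinals $\Theta$ and $\Lambda>0$, the following are equivalent:
\begin{enumerate}
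\item $\glpz$ is complete for $\Ig$;
\item $\glpz$ is complete for $\Ic$;
\item $\Theta\geq e^\Lambda1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Items 1 and 2 are equivalent by Theorem \ref{agree}. We show that items 1 and 3 are each equivalent to
\begin{equation}\label{star}
\Theta>e^\lambda n\quad\text{for all }\lambda<\Lambda\text{ and }n<\omega.
\end{equation}

If (\ref{star}) holds, then every consistent formula is satisfied in $\Ig$ by Proposition \ref{bound}, which is item 1. Conversely, each $\dia\lambda^n\top$ is consistent, because it is satisfied in a sufficiently deep model and Theorem \ref{sound} applies at every depth. Under item 1 it is therefore satisfied in $\Ig$, and Lemma \ref{tower} gives (\ref{star}).

For fixed $\lambda$, the ordinals $e^\lambda n$ increase strictly to $e^\lambda\omega=e^{\lambda+1}1$. Hence (\ref{star}) says that $\Theta\geq\sup_{\lambda<\Lambda}e^{\lambda+1}1$. This supremum is $e^\Lambda1$, by monotonicity if $\Lambda$ is a successor, and by Proposition \ref{facts}(e) if it is a limit.
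\end{proof}

\end{document}
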